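\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Solvability of MHD boundary layer equations without resistivity]
{A short proof of the solvability of 2D MHD boundary layer equations without resistivity in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Wang, Xie and Yang proved that the 2D MHD boundary layer equations without resistivity are locally well posed in Sobolev spaces when the initial tangential magnetic field has a positive lower bound. We give a short, self-contained proof under the same hypotheses. In stream function coordinates, the whole a priori estimate is the coercivity of one space-time bilinear form, and the same inequality solves the linear problem by the Lax--Milgram lemma. We also obtain uniqueness among all bounded classical solutions with non-degenerate field, and $C^\infty$ solutions for $C^\infty$ compatible data.
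\end{abstract}

\maketitle

\section{Introduction and Main Result}

We study the boundary layer equations of two-dimensional viscous, non-resistive magnetohydrodynamics (MHD). For $t\in[0,T]$ and $(x,y)\in\Omega=\T\times\R_+$ they read
\begin{equation}\label{BL}
\begin{cases}
\p_tu+u\p_xu+v\p_yu+\p_xp-\p_y^2u-b_1\p_xb_1-b_2\p_yb_1=0,\\
\p_tb_1+u\p_xb_1+v\p_yb_1-b_1\p_xu-b_2\p_yu=0,\\
\p_xu+\p_yv=0,\qquad \p_xb_1+\p_yb_2=0,\\
(u,v,b_2)|_{y=0}=0,\qquad \lim\limits_{y\to+\infty}(u,b_1)=(U,B),\qquad (u,b_1)|_{t=0}=(u_0,b_0).
\end{cases}
\end{equation}
The unknowns are the velocity $(u,v)$ and the magnetic field $(b_1,b_2)$. The outflow $(U,B,p)(t,x)$ is a given solution of Bernoulli's law
\begin{equation}\label{Bern}
\p_tU+U\p_xU+\p_xp=B\p_xB,\qquad \p_tB+U\p_xB=B\p_xU.
\end{equation}
We call a solution \emph{classical} if its four components are $C^1$ and $\p_y^2u$ is continuous, up to the boundary.

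When the magnetic field vanishes, \eqref{BL} is Prandtl's system. That system is locally well posed for velocities that are monotone in $y$, by Oleinik's use of the Crocco transformation \cite{OS} or by energy methods \cite{AWXY,MW}. It is also well posed for analytic data \cite{SC}. Its linearization at a shear flow with a non-degenerate critical point is ill posed in Sobolev spaces \cite{GD}.

A non-vanishing tangential magnetic field can take the place of monotonicity. This was shown by Liu, Xie and Yang \cite{LXY} when viscosity and resistivity are both present, by Liu, Wang, Xie and Yang \cite{LWXY} for \eqref{BL}, and by Li and Xu \cite{LX} when only resistivity is present. See \cite{HLY} for compressible flows, \cite{Y} for the underlying cancellation, and \cite{LY} for Gevrey data. A separate theorem in \cite{LWXY} gives linear ill-posedness for certain degenerate fields. We do not treat that question here; see \cite{ZW} for a recent three-dimensional counterpart.

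Our purpose is to give a simpler proof of the main theorem of \cite{LWXY}, in the following form.

\begin{thm}\label{main}
Let the outflow and the initial data be smooth and compatible, in the sense that \textup{(H1)--(H3)} of Theorem \ref{local} hold for some $m\ge4$, and let $b_0\ge\delta_0>0$. Then there is $T_*>0$ such that \eqref{BL} has a classical solution on $[0,T_*]$ with
\[
b_1\ge\delta_0/2\quad\text{on }[0,T_*]\times\Omega,
\]
and with the Sobolev regularity \eqref{reg}. It is the only classical solution for which $u$, $b_1$ and $1/b_1$ are bounded. If \textup{(H1)--(H3)} hold for every $m$, then $T_*$ can be chosen so that the solution is $C^\infty$ on $[0,T_*]\times\overline\Omega$.
\end{thm}

The hypotheses (H1)--(H3) and the regularity \eqref{reg} are those of \cite[Theorem 3.1]{LWXY}. As there, they are expressed with the magnetic stream function as the normal variable.

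To our knowledge, the argument in \cite{LWXY} is the only earlier proof. We keep its change of variables, which goes back to \cite{LXY} and is also used in \cite{HLY}. After that step, \cite{LWXY} bounds a Picard iteration by combining an $L^2$ estimate, a tangential estimate and a three-step estimate of normal derivatives. The solvability of the linear problems is left there to standard theory. We work instead on the whole time axis with the weight $e^{-\lambda t}$, which simplifies the proof in two ways.
\begin{itemize}
\item If $\p^\alpha$ contains a normal derivative, then $\p_t\p^\alpha u$ is part of the viscous dissipation, and the weight gives $\lambda\|\p^\alpha u\|\le\|\p_t\p^\alpha u\|$. These derivatives of $u$ therefore need no energy estimate. In particular, Step I of the normal estimates in \cite{LWXY} disappears.
\item What remains is the coercivity of a single bilinear form, Proposition \ref{coer}. The Lax--Milgram lemma turns it into a solution of the linear problem that already has full regularity. No theory of parabolic or hyperbolic equations is needed, and there are no compatibility conditions or life spans to follow along the iteration.
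\end{itemize}

Several ingredients are borrowed. That the equation controls two normal derivatives of $u$, and that the dissipation controls the normal derivatives of $b_1$, was used in Steps II and III of \cite{LWXY}. Exponential weights and the reduction to solutions vanishing in the past are classical for hyperbolic boundary problems \cite{BS,RM}. Deducing existence from a coercive pairing follows Lions \cite{L} and Kato \cite{K84}. Uniformly local norms come from \cite{K75}, contraction in a low norm from \cite{M}, and uniqueness by relative energy from \cite{D}.

Section 2 recalls the change of variables. Section 3 solves the reduced problem and proves Theorem \ref{main}. The Appendix proves an elementary lemma on weighted norms.

\section{Reformulation of the system}

Consider a classical solution of \eqref{BL} with $b_1$ between two positive constants, and put $\psi=\int_0^yb_1\,dy'$. Then $\p_y\psi=b_1$ and $\p_x\psi=-b_2$. The function $\p_t\psi+u\p_x\psi+v\p_y\psi$ vanishes at $y=0$, and its $y$-derivative is the left side of the second equation in \eqref{BL}. Hence
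\begin{equation}\label{psi}
\p_t\psi+u\p_x\psi+v\p_y\psi=0.
\end{equation}
Take $(t,x,\eta)$ with $\eta=\psi(t,x,y)\in\R_+$ as coordinates, and write $b$ for $b_1$ in these coordinates. By the chain rule,
\begin{equation}\label{chain}
\p_t+u\p_x+v\p_y\ \mapsto\ \p_t+u\p_x,\qquad
b_1\p_x+b_2\p_y\ \mapsto\ b\,\p_x,\qquad \p_y\ \mapsto\ b\,\p_\eta.
\end{equation}
From now on the subscripts $t,x,\eta$ denote derivatives, and the subscripts $1,2$ denote components. Set
\[
w=\binom bu,\qquad W=\binom BU,\qquad \e=\binom01,\qquad
A(w)=\begin{pmatrix}u&-b\\-b&u\end{pmatrix}.
\]
Let $w_0$ be $(b_0,u_0)$ expressed in the variables $x$ and $\eta=\int_0^yb_0\,dy'$. Then \eqref{BL} becomes
\begin{equation}\label{red}
\begin{cases}
\N(w):=w_t+A(w)w_x-b\,(bu_\eta)_\eta\,\e+p_x\e=0,\\
u|_{\eta=0}=0,\qquad \lim\limits_{\eta\to+\infty}w=W,\qquad w|_{t=0}=w_0,
\end{cases}
\end{equation}
and \eqref{Bern} says that $\N(W)=0$. A classical solution of \eqref{red} is one with $w\in C^1$ and $(bu_\eta)_\eta$ continuous. The first equation in \eqref{red} is equivalent to
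\begin{equation}\label{mass}
(1/b)_t+(u/b)_x=0.
\end{equation}

Given $\bar w=(\bar b,\bar u)$, a matrix $M$ and a function $a$, define the linear operator
\begin{equation}\label{L}
Lz=z_t+A(\bar w)z_x+Mz-\bar b\,q_\eta\,\e,\qquad q=\bar b\,\p_\eta z_2+az_1.
\end{equation}
Since $A$ is linear in its argument, for any $\hat w=(\hat b,\hat u)$ we have
\begin{equation}\label{diff}
\N(\hat w+z)-\N(\hat w)=Lz\quad\text{if }\ \bar w=\hat w+z,
\end{equation}
where
\begin{equation}\label{Ma}
Mz=A(z)\hat w_x-(\hat b\hat u_\eta)_\eta\,z_1\e,\qquad a=\hat u_\eta.
\end{equation}

\section{Well-posedness of Solutions}

Write $\p^\alpha=\p_t^{\alpha_1}\p_x^{\alpha_2}\p_\eta^{\alpha_3}$. For $\lambda\ge1$ and $S\in\R\cup\{+\infty\}$, put
\[
(g,h)=\int_{-\infty}^S\!\int_\Omega e^{-2\lambda t}g\cdot h\,dx\,d\eta\,dt,\qquad
(g,h)_k=\sum_{|\alpha|\le k}(\p^\alpha g,\p^\alpha h).
\]
The corresponding norms are $\|\cdot\|$ and $\|\cdot\|_k$, and the spaces are $L^2_\lambda$ and $H^k_\lambda$. We take $S=+\infty$ unless we say otherwise. Spaces without the subscript $\lambda$ are unweighted. For a coefficient $c$, let $|c|_k$ be the supremum of its $H^k$ norms over the boxes $I\times\T\times I'$, where $I\subset(-\infty,S)$ and $I'\subset\R_+$ are unit intervals. The Sobolev embedding shows that $|c|_4$ controls the $C^2$ norm of $c$. The next lemma is proved in the Appendix.

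\begin{lem}\label{basic}
If $h,h_t\in L^2_\lambda$, then
\begin{equation}\label{time}
(h_t,h)\ge\lambda\|h\|^2.
\end{equation}
Moreover, with constants independent of $\lambda$ and $S$,
\begin{gather}
\|ch\|\le C|c|_i\|h\|_j\qquad(i,j\ge0,\ i+j\ge2),\label{prod}\\
\|ch\|_k\le C|c|_k\|h\|_k,\qquad
\|[\p^\alpha,c]h\|\le C|c|_k\|h\|_{k-1}\qquad(k\ge3,\ |\alpha|\le k).\label{comm}
\end{gather}
\end{lem}

Let $w^{(j)}$ be the value of $\p_t^jw|_{t=0}$ computed formally from $w_0$ and the equation $\N(w)=0$. The result for the reduced problem is as follows.

\begin{thm}[Local existence]\label{local}
Let $m\ge4$ and $b_0\ge\delta_0>0$. Assume that
\begin{enumerate}
\item[(H1)] $\sup_{0\le t\le T}\|\p_t^i\p_x^j(U,B,p)(t)\|_{L^2(\T)}<\infty$ for $i+j\le2m$;
\item[(H2)] $w_0-W(0)\in H^{3m}(\Omega)$;
\item[(H3)] $w^{(j)}_2|_{\eta=0}=0$ for $0\le j\le m$ \textup{(}compatibility up to order $m$\textup{)}.
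\end{enumerate}
Then for some $T_*>0$ the problem \eqref{red} has a solution on $[0,T_*]$ with $b\ge\delta_0/2$ and
\begin{equation}\label{reg}
\p^\alpha(w-W)\in L^\infty(0,T_*;L^2(\Omega)),\qquad
\p^\alpha u_\eta\in L^2((0,T_*)\times\Omega),\qquad|\alpha|\le m.
\end{equation}
It is the only classical solution with $w$ and $1/b$ bounded. If \textup{(H1)--(H3)} hold for every $m$, then $T_*$ can be chosen so that \eqref{reg} holds for every $m$.
\end{thm}

\subsection{Construction of an approximate solution}\label{approx}
We first absorb the data into a small source term that vanishes for $t<0$.

Put $\omega^{(j)}=w^{(j)}-\p_t^jW(0)$. We claim that for $0\le j\le m$,
\[
\omega^{(j)}\in Y_j:=\{h:\ \p_\eta^lh\in H^{m+3-j}(\Omega)\ \text{for }0\le l\le m-j\}.
\]
The case $j=0$ follows from (H2). Each $Y_j$ is an algebra and is stable under multiplication by $H^{m+3-j}(\T)$. By (H1), the latter space contains $\p_t^jW(0)$. Also, $1,\p_x,\p_\eta,\p_\eta^2$ map $Y_j$ into $Y_{j+1}$. For $\omega=w-W$, the equation $\N(w)-\N(W)=0$ expresses $\omega_t$ as a polynomial in $W,W_x,\omega,\omega_x,\omega_\eta,\omega_{\eta\eta}$, each term of which contains $\omega$ or one of its derivatives. The claim follows by induction on $j$.

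By the trace theorem \cite{LM}, the map $h\mapsto(\p_t^jh|_{t=0})_{j\le m}$ sends $H^{m+3}(\R\times\Omega)$ onto $\prod_{j\le m}H^{m+5/2-j}(\Omega)$. So there is $\tilde\omega\in H^{m+3}(\R\times\Omega)$ with $\p_t^j\tilde\omega(0)=\omega^{(j)}$ for $j\le m$. Extend $W$ to an element of $H^{m+2}(\R\times\T)$ and set
\[
\hat w=W+\tilde\omega-e^{-\eta}\big(U+\tilde\omega_2|_{\eta=0}\big)\e.
\]
Then $\hat w-W\in H^{m+2}$ and $\hat u|_{\eta=0}=0$. By (H3), $\p_t^j\hat w(0)=w^{(j)}$ for $j\le m$. Consequently the residual $g=\N(W)-\N(\hat w)=-\N(\hat w)$ satisfies
\[
g\in H^m((0,T)\times\Omega),\qquad\p_t^jg|_{t=0}=0\quad(j<m).
\]
As $\hat w$ is Lipschitz, $\hat b\ge3\delta_0/4$ for small $|t|$. Replace $\hat w$ by $\kappa\hat w+(1-\kappa)(\delta_0,0)$, where $0\le\kappa(t)\le1$ is a narrow cutoff equal to $1$ near $t=0$. After decreasing $T\le1$, nothing has changed on $[0,T]$, and
\begin{equation}\label{hat}
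|\hat w|_{m+2}<\infty,\qquad\hat b\ge3\delta_0/4\quad\text{on }\R\times\Omega.
\end{equation}

Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $2\ep<T$, let $f_\ep=\chi(t/\ep)g$ for $t>0$ and $f_\ep=0$ for $t<0$. Then $f_\ep\in H^m(\R\times\Omega)$. On $\{0<t<2\ep\}$, Poincar\'e's inequality in $t$ gives $\|\p^\alpha g\|_{L^2}\le(2\ep)^{m-|\alpha|}\|g\|_{H^m}$ for $|\alpha|\le m$. Therefore
\begin{equation}\label{small}
\|f_\ep\|_m\le\|f_\ep\|_{H^m}\le C\|g\|_{H^m(\{0<t<2\ep\})}\to0\qquad\text{as }\ep\to0.
\end{equation}

\subsection{$L^2$-estimate}
In this subsection and the next two, $L$ is any operator \eqref{L} with
\begin{equation}\label{K}
|\bar w|_m+|M|_m+|a|_m\le K,\qquad\bar b\ge\delta:=\delta_0/2.
\end{equation}
The constants $C$ depend on $m,K,\delta$, but never on $\lambda$.

\begin{lem}\label{L2}
Let $S\le+\infty$. If $Z\in H^1_\lambda$, $Z_2|_{\eta=0}=0$ and $Q,Q_\eta\in L^2_\lambda$, then
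\[
\big(Z_t+A(\bar w)Z_x-\bar bQ_\eta\e,\,Z\big)\ge(\lambda-C)\|Z\|^2+\frac{\delta^2}2\|\p_\eta Z_2\|^2-\frac12\|Q-\bar b\,\p_\eta Z_2\|^2,
\]
where $C$ depends only on the Lipschitz constant of $\bar w$.
\end{lem}

\begin{proof}
Use \eqref{time} for the first term. Since $A$ is symmetric, $(A(\bar w)Z_x,Z)=-\frac12(A(\bar w_x)Z,Z)$. Finally, $-(\bar bQ_\eta,Z_2)=(Q,\bar b\,\p_\eta Z_2+\bar b_\eta Z_2)$. To this we apply $(\xi+r)(\xi+s)\ge\frac12(\xi^2-r^2-s^2)$ with $\xi=\bar b\,\p_\eta Z_2$.
\end{proof}

\subsection{Estimates on tangential and normal derivatives}
Define the Hilbert space
\[
X=\{z\in H^m_\lambda:\ \p_\eta z_2\in H^m_\lambda,\ z_2|_{\eta=0}=0\},
\]
and for $z\in X$ write $E=\|z\|_m$ and $D=\|\p_\eta z_2\|_m$. Let $|\alpha|\le m$, $Z=\p^\alpha z$ and $Q=\p^\alpha q$. By \eqref{comm},
\begin{equation}\label{flux}
\|Q-\bar b\,\p_\eta Z_2\|=\|[\p^\alpha,\bar b]\p_\eta z_2+\p^\alpha(az_1)\|\le CE.
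\end{equation}
In particular, $\|q\|_m\le C(E+D)$ and $\|q\|_{m-1}\le CE$. Next, in the sense of distributions,
\begin{equation}\label{dL}
\p^\alpha Lz=Z_t+A(\bar w)Z_x-\bar bQ_\eta\e+R,\qquad
R=[\p^\alpha,A(\bar w)]z_x+\p^\alpha(Mz)-[\p^\alpha,\bar b]q_\eta\,\e.
\end{equation}
Using \eqref{comm} with $k=m$ and with $k=m-1$, we get
\begin{equation}\label{R}
\|R\|\le C(E+D),\qquad\text{and}\qquad\|R\|\le CE\ \text{ if }|\alpha|<m.
\end{equation}
The key observation is that, by the definition of $D$,
\begin{equation}\label{key}
\|\p_tZ_2\|\le D,\qquad\|\p_xZ_2\|\le D\qquad\text{if }\alpha_3\ge1.
\end{equation}

We test the equation against the pairing
\begin{equation}\label{pair}
\langle h,\phi\rangle=\sum_{|\alpha|\le m,\ \alpha_3=0}(\p^\alpha h,\p^\alpha\phi)
+\sum_{|\alpha|\le m,\ \alpha_3\ge1}(\p^\alpha h_1,\p^\alpha\phi_1)
+(h_2,\phi_2-\p_\eta^2\phi_2)_{m-1}.
\end{equation}

\begin{prop}\label{coer}
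Let $S\le+\infty$. Suppose that the coefficients of $L$ satisfy \eqref{K} and are smooth with bounded derivatives, and that $z,z_t,z_x\in X$. Then
\[
\langle Lz,z\rangle\ge\lambda E^2+\frac{\delta^2}2D^2-CE(E+D).
\]
\end{prop}

\begin{proof}
The extra smoothness serves only to make every term below square integrable. We take the three parts of \eqref{pair} in order.

If $\alpha_3=0$, then $Z_2|_{\eta=0}=0$. So Lemma \ref{L2} and \eqref{flux}--\eqref{R} give
\[
(\p^\alpha Lz,Z)\ge\lambda\|Z\|^2+\frac{\delta^2}2\|\p_\eta Z_2\|^2-CE(E+D).
\]

If $\alpha_3\ge1$, then $\p^\alpha(Lz)_1=\p_tZ_1+\bar u\,\p_xZ_1-\bar b\,\p_xZ_2+R_1$. By \eqref{R} and \eqref{key}, the last two terms have norm at most $C(E+D)$. By \eqref{time} and \eqref{key}, we also have $\lambda\|Z_2\|^2\le DE$. Hence, integrating by parts in $x$,
\[
(\p^\alpha(Lz)_1,Z_1)\ge\lambda\|Z_1\|^2-CE(E+D)\ge\lambda\|Z\|^2-CE(E+D).
\]

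If $|\alpha|<m$, then $Z_t$, $Z_x$ and $R$ have norm at most $CE$. So does $Q_\eta-\bar b\,\p_\eta^2Z_2$, by \eqref{flux} for the multi-index $\alpha+(0,0,1)$. Thus $\|\p^\alpha(Lz)_2+\bar b^2\p_\eta^2Z_2\|\le CE$, and
\[
(\p^\alpha(Lz)_2,Z_2-\p_\eta^2Z_2)\ge\delta^2\|\p_\eta^2Z_2\|^2-CE(E+D).
\]

Add these inequalities and use $D^2=\sum_{|\alpha|\le m,\,\alpha_3=0}\|\p^\alpha\p_\eta z_2\|^2+\|\p_\eta^2z_2\|_{m-1}^2$.
\end{proof}

\subsection{Solvability of the linear problem}

\begin{prop}\label{lin}
Assume \eqref{K}, and let $\lambda\ge\lambda_0(m,K,\delta)$. For each $f\in H^m_\lambda$ there is a unique $z\in X$ with $Lz=f$, and
\begin{equation}\label{est}
\|z\|_m+\|\p_\eta z_2\|_m\le C\|f\|_m.
\end{equation}
If $f=0$ for $t<0$, then $z=0$ for $t<0$.
\end{prop}

\begin{proof}
For large $\lambda$, Lemma \ref{L2} with $(Z,Q)=(z,q)$ gives $(Lz,z)\ge\|z\|^2$. Taking $S=+\infty$ proves uniqueness, and taking $S=0$ proves the last assertion.

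For existence, let $L_N$ be obtained by mollifying the coefficients at scale $1/N$, with a nonnegative kernel that averages over larger values of $\eta$. This preserves \eqref{K}. Let
\[
P_Nh=e^{\lambda t}\,\mathbf 1_{\{|D_{t,x}|\le N\}}(e^{-\lambda t}h)
\]
be the weighted frequency cutoff in $(t,x)$. It is an orthogonal projection in $L^2_\lambda$, it commutes with derivatives and with the trace at $\eta=0$, and it tends strongly to the identity. On the closed subspace $X_N=P_NX$ of $X$, the operators $\p_t$ and $\p_x$ are bounded. So $\langle L_Nz,\phi\rangle$ is a bounded bilinear form on $X_N$. By Proposition \ref{coer}, for $\lambda\ge\lambda_0$,
\[
\langle L_Nz,z\rangle\ge\frac\lambda2E^2+\frac{\delta^2}4D^2\qquad(z\in X_N).
\]
Since $|\langle f,z\rangle|\le C\|f\|_m(E+D)$, the Lax--Milgram lemma provides $z^N\in X_N$ that satisfies \eqref{est} and
\[
\langle h,\phi\rangle=0\quad\text{for all }\phi\in X_N,\qquad\text{where }h=P_N(L_Nz^N-f)\in H^m_\lambda\times H^{m-1}_\lambda.
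\]

We claim that $h=0$. Take $\phi_1=h_1$ and
\[
\phi_2(t,x,\eta)=\frac12\int_0^\infty\big(e^{-|\eta-s|}-e^{-\eta-s}\big)h_2(t,x,s)\,ds.
\]
Then $\phi_2-\p_\eta^2\phi_2=h_2$ and $\phi_2|_{\eta=0}=0$. Thus $\phi_2$ has $m+1$ derivatives in $\eta$ in $L^2_\lambda$. As $P_N\phi=\phi$, it follows that $\phi\in X_N$. One integration by parts in $\eta$ gives
\[
0=\langle h,\phi\rangle=\|h_1\|_m^2+\|h_2\|_{m-1}^2+\sum_{|\alpha|\le m,\ \alpha_3=0}\big(\|\p^\alpha\phi_2\|^2+\|\p^\alpha\p_\eta\phi_2\|^2\big),
\]
which proves the claim.

Along a subsequence, $z^N$ converges weakly in $X$ to some $z$ satisfying \eqref{est}. The mollified coefficients converge uniformly together with their first derivatives, so $L_Nz^N\rightharpoonup Lz$ in $L^2_\lambda$. Passing to the limit in $P_N(L_Nz^N-f)=0$ gives $Lz=f$.
\end{proof}

\subsection{Contraction in $L^2$ norm}\label{contr}
Let $\hat w$ and $f_\ep$ be as in \S\ref{approx}, and define $M$ and $a$ by \eqref{Ma}. For $0<r\le1$, set
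\[
\mathcal B=\{\zeta\in X:\ \zeta=0\text{ for }t<0,\quad\|\zeta\|_m+\|\p_\eta\zeta_2\|_m\le re^{-2\lambda}\}.
\]
By weak compactness, $\mathcal B$ is complete for the $L^2_\lambda$ metric. Each $\zeta\in\mathcal B$ has norm at most $r$ in $H^m(\{t<2\})$. In view of \eqref{hat}, we can therefore fix $r$ and $K$, independently of $\lambda$, so that \eqref{K} holds with $\bar w=\hat w+\chi\zeta$ for all $\zeta\in\mathcal B$. For $\lambda\ge\lambda_0$, let $\Phi(\zeta)$ be the solution of $Lz=f_\ep$ with this $\bar w$. By Proposition \ref{lin} and \eqref{small}, $\Phi$ maps $\mathcal B$ into itself as soon as $\ep$ is small, depending on $\lambda$.

Let $z=\Phi(\zeta)$ and $z'=\Phi(\zeta')$, with corresponding fluxes $q$ and $q'$. Put $Z=z-z'$, $Q=q-q'$ and $d=\chi(\zeta-\zeta')$. Then
\begin{gather*}
Z_t+A(\bar w)Z_x-\bar bQ_\eta\e=-MZ-A(d)z'_x+d_1q'_\eta\,\e,\\
Q-\bar b\,\p_\eta Z_2=aZ_1+d_1\p_\eta z'_2.
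\end{gather*}
On the support of $d$, the functions $z'_x$, $\p_\eta z'_2$ and $q'_\eta$ are bounded by $C$, because $z'\in\mathcal B$ and $m\ge4$. Hence Lemma \ref{L2} yields
\[
(\lambda-C)\|z-z'\|^2\le C\|\zeta-\zeta'\|^2,
\]
with $C$ independent of $\lambda$ and $\ep$. Choosing first $\lambda$ large and then $\ep$ small, we find that $\Phi$ is a contraction of $\mathcal B$. Let $z$ be its fixed point.

\subsection{Proof of Theorem \ref{local}}\mbox{}

\smallskip
\noindent\textbf{Existence.} Put $T_*=\ep$ and $w=\hat w+z$. For $0\le t\le T_*$ we have $\chi=1$ and $f_\ep=-\N(\hat w)$, so \eqref{diff} gives $\N(w)=0$. Since $z\in\mathcal B$, we have $w(0)=w_0$, $u|_{\eta=0}=0$ and $b\ge\delta_0/2$. Moreover, $w-W$ and $u_\eta$ belong to $H^m((0,T_*)\times\Omega)$. In particular, $w$ is bounded in $C^2$ and tends to $W$ as $\eta\to+\infty$.

It remains to prove the bound in $L^\infty(0,T_*;L^2)$. It holds for $\hat w-W\in H^{m+2}$, so consider $Z=\p^\alpha z$ with $|\alpha|\le m$. By \eqref{flux}--\eqref{key},
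\[
Z_t+\tilde AZ_x=F+G_\eta\e\qquad\text{with }F,G\in L^2_\lambda.
\]
Here $\tilde A=A(\bar w)$ and $G=\bar bQ$ if $\alpha_3=0$, while $\tilde A=\bar u\,\mathrm{Id}$ and $G=0$ if $\alpha_3\ge1$. Let $J$ be a mollifier in $(t,x)$ of radius less than $1$. Friedrichs' lemma \cite{F} states that $[J,\tilde A]\p_x$ is bounded on $L^2$ for Lipschitz $\tilde A$, uniformly in the radius. Apply $J$ to the equation, multiply by $JZ$, and integrate over $\{t<s\}$ with $s\le1$. There is no boundary term at $\eta=0$, since either $Z_2$ vanishes there or $G=0$. We obtain
\[
\|JZ(s)\|_{L^2(\Omega)}\le C\|(Z,\p_\eta Z_2,F,G)\|_{L^2(\{t<2\})}.
\]
Letting the radius tend to zero proves \eqref{reg}.

\smallskip
\noindent\textbf{Uniqueness.} Let $w'=(b',u')$ be a classical solution with $w'$ and $\rho=1/b'$ bounded, and put $Z=w'-w$. By \eqref{diff} with $w$ in place of $\hat w$,
\[
Z_t+A(w')Z_x+MZ-b'q_\eta\e=0,\qquad q=b'\p_\eta Z_2+u_\eta Z_1.
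\]
Here $M$ and $u_\eta$ are bounded, as they involve only $w$. Multiply by $\rho Z$ and use \eqref{mass} for $w'$. This gives
\[
\big(\tfrac12\rho|Z|^2\big)_t+\big(\tfrac12\rho u'|Z|^2-Z_1Z_2\big)_x-q_\eta Z_2\le C|Z|^2.
\]
Now multiply by $\theta^2$, where $\theta=(e^{-\eta}-e^{-\ell})_+$ and $\ell>0$. Since $Z_2|_{\eta=0}=0$ and $\inf b'>0$, Young's inequality gives
\[
-\int_\Omega\theta^2q_\eta Z_2=\int_\Omega q\,(\theta^2\p_\eta Z_2+2\theta\theta_\eta Z_2)\ge-C\int_\Omega e^{-2\eta}|Z|^2.
\]
Integrating in time and letting $\ell\to\infty$, we get
$\int_\Omega e^{-2\eta}|Z(t)|^2\le C\int_0^t\int_\Omega e^{-2\eta}|Z|^2$. These integrals are finite because $Z$ is bounded. So $Z=0$ by Gronwall's inequality.

\smallskip
\noindent\textbf{Infinitely smooth data.} Suppose that (H1)--(H3) hold for every $m$. In \S\ref{approx}, extend $W$ smoothly and use Borel's series $\tilde\omega=\sum_j\chi(t/\ep_j)\,t^j\omega^{(j)}/j!$, with $\ep_j\to0$ so fast that it converges in every $H^k$. Then $|\hat w|_k$ and $\|f_\ep\|_{H^k}$ are finite for all $k$. Carry out \S\ref{contr} with $m=4$, which fixes $\ep$ and $\Phi$. Let $z^0=0$ and $z^{n+1}=\Phi(z^n)$. By induction on $n$, each $z^n$ lies in every $H^k(\{t<2\})$. Indeed, Proposition \ref{lin} with $m=k$ and a larger $\lambda$ gives such a solution, and it equals $z^n$ by uniqueness.

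It suffices to show that $(z^n)$ is bounded in every $H^m(\{t<1\})$. This is known for $m=4$. Let $m\ge5$, and assume it for $m-1$. Take $S=1$, let $\lambda$ be a free parameter again, and put $E_n=\|z^n\|_m$. Consider \eqref{flux} and \eqref{R} for $z=z^{n+1}$ and $\bar w=\hat w+z^n$.

The Leibniz terms with fewer than $m$ derivatives on $z^n$ are estimated as before, by \eqref{prod} with $i+j\ge m-2$ and the uniform bound on $|z^n|_{m-1}$. In the other terms, $\p^\alpha z^n$ is multiplied by $z_x$, $\p_\eta z_2$ or $q_\eta$. These factors are bounded pointwise, uniformly in $n$, by the case $m=4$. Thus \eqref{flux} and \eqref{R} hold with $E+E_n$ in place of $E$, and with $C$ independent of $n$ and $\lambda$. The proof of Proposition \ref{coer} then gives
\[
\lambda E^2+\frac{\delta^2}2D^2\le\langle f_\ep,z\rangle+C(E+E_n)(E+E_n+D),\qquad E=E_{n+1}.
\]
By Young's inequality, $(\lambda-C)E_{n+1}^2\le C(E_n^2+\|f_\ep\|_{H^m}^2)$. Taking $\lambda\ge3C$ shows that $(E_n)$ is bounded. This completes the induction and the proof of Theorem \ref{local}.\qed

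\subsection{Proof of Theorem \ref{main}}
Let $w$ be given by Theorem \ref{local}, and put
\[
Y(t,x,\eta)=\int_0^\eta\frac{ds}{b(t,x,s)}.
\]
Since $b$ is $C^2$ and lies between two positive constants, $\eta\mapsto Y$ has a $C^2$ inverse $y\mapsto\psi(t,x,y)$ on $[0,+\infty)$. Define
\[
(b_1,u)=w|_{\eta=\psi},\qquad v=(Y_t+uY_x)|_{\eta=\psi},\qquad b_2=-\p_x\psi.
\]
Differentiating $Y(t,x,\psi)=y$ gives $\p_y\psi=b_1$, $\p_x\psi=-bY_x$ and \eqref{psi}. Hence $\p_xb_1+\p_yb_2=0$, and \eqref{chain} turns \eqref{red} into the first two equations of \eqref{BL}. The divergence of the velocity, written in the variables $(t,x,\eta)$, is
\[
u_x-bY_xu_\eta+b\,(Y_t+uY_x)_\eta=b\big((1/b)_t+(u/b)_x\big)=0
\]
by \eqref{mass}. The boundary, far-field and initial conditions follow from $Y|_{\eta=0}=0$, $\psi\ge\delta_0y/2$ and $\psi|_{t=0}=\int_0^yb_0\,dy'$. The solution is classical, it satisfies $b_1\ge\delta_0/2$, and it is $C^\infty$ if $w$ is.

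Finally, by Section 2, any classical solution of \eqref{BL} with $u$, $b_1$ and $1/b_1$ bounded yields a classical solution of \eqref{red} with the same bounds, which must be $w$. Its stream function is then the inverse of $Y$, so it coincides with the solution just constructed.\qed

\appendix
\section{Proof of Lemma \ref{basic}}

Integration by parts in $t$ gives
\[
(h_t,h)=\lambda\|h\|^2+\tfrac12e^{-2\lambda S}\|h(S)\|_{L^2(\Omega)}^2,
\]
where the last term is absent if $S=+\infty$. This proves \eqref{time}. It follows that $\lambda\|h\|\le\|h_t\|$, and hence that $\|e^{-\lambda t}h\|_{H^j}\le C\|h\|_j$ uniformly in $\lambda$.

On each box $I\times\T\times I'$, the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
\[
\|c\,e^{-\lambda t}h\|_{L^2}\le C\|c\|_{H^i}\|e^{-\lambda t}h\|_{H^j}\qquad(i+j\ge2).
\]
Squaring and summing over a tiling by boxes proves \eqref{prod}.

For \eqref{comm}, apply \eqref{prod} to each Leibniz term $\p^\gamma c\,\p^{\alpha-\gamma}h$. Take $(i,j)=(k-|\gamma|,|\gamma|)$ for the product, and $(i,j)=(k-|\gamma|,|\gamma|-1)$ for the commutator, in which $|\gamma|\ge1$.\qed

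\end{document}
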